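# Parity-Symmetry Breaking at Positive Temperature: Phase Diagram and Critical Law of a Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**An attractive Bose gas in a symmetric double well selects one well above a critical coupling. Trenkwalder et al. [1] measured the phase diagram of this transition and described it with two modes at zero temperature. Here we add the temperature axis, starting from the three-dimensional $N$-body Hamiltonian with a smooth attraction of mean-field strength and keeping every mode. The results hold from any fixed positive temperature up to any fixed fraction of the condensation temperature, where a macroscopic thermal cloud is present. We locate the critical line with an error smaller than the critical window. Inside the window we prove that the population imbalance has an explicit non-Gaussian law on the scale $(T/N)^{1/4}$. The susceptibility exponent equals one along the whole line, so it cannot distinguish quantum from thermal criticality. The size of the critical fluctuations can.**

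Parity breaking in a double well is a phase transition whose order parameter is obtained by counting atoms. The experiment of Ref. [1] found a continuous transition, a first-order line crossed by tilting the wells, and a susceptibility exponent $1.0\pm0.1$. It assigned the transition to the Lipkin-Meshkov-Glick (LMG) class and left criticality at finite temperature as an open direction.

In the two-mode ground state, the critical imbalance is of order $N^{-1/3}$ in a window of couplings of width $N^{-2/3}$ [2,3]. Thermal effects have been studied in reduced models of the junction [4–6]. For the full gas, symmetry breaking is known in Hartree theory [7,8]. The rigorous theory of fluctuations around a condensate assumes nondegenerate Hartree minimizers [9,10], which excludes the critical point. At temperatures comparable to the condensation temperature, Refs. [11,12] treat repulsive gases, and Ref. [11] shows that the condensate minimizes the zero-temperature functional with a reduced atom number. To our knowledge, the fluctuations at a parity-breaking point of a continuum Bose gas at positive temperature have not been derived.

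In the present work we derive them for the canonical Gibbs state of

$$H=\sum_{i=1}^N\big[K_i-\delta\,\eta(x_i)\big]-\frac{g}{2N}\sum_{i,j=1}^N W(x_i-x_j),\qquad K=-\Delta+V, \tag{1}$$

in units $\hbar=2m=k_B=1$. The ingredients are as follows.

- The trap $V$ is even in the first coordinate. It differs by a bounded function from a harmonic potential $V_0$, whose three frequencies have product one.
- $W$ is a radial Schwartz function with positive Fourier transform, for example a Gaussian, and $g>0$ means attraction. Some regularization is needed, since a contact attraction in three dimensions has no Gibbs state.
- $\eta$ is bounded, Lipschitz and odd in the first coordinate, for example $\pm1$ on the two sides of the barrier. The tilt is $\delta$ and the imbalance is $z=N^{-1}\sum_i\eta(x_i)$.

We let $N\to\infty$ with

$$T_{\min}\le T\le(1-\epsilon)T_c,\qquad T_c=(N/\zeta(3))^{1/3}, \tag{2}$$

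where $T_{\min}>0$ and $\epsilon>0$ are arbitrary and fixed.

The zero-temperature input is the Hartree energy of a normalized orbital,

$$\mathcal E_{g,\delta}(u)=\langle u,(K-\delta\eta)u\rangle-\frac g2\iint |u(x)|^2W(x-x')|u(x')|^2\,dx\,dx'.$$

It is convenient to use the self-consistent potential as the variable. Let $e(\varphi)$ be the lowest eigenvalue of $K-\varphi$. Let $\|\varphi\|^2=\langle\varphi,W^{-1}\varphi\rangle$, with $W$ acting by convolution, and set

$$S_{g,\delta}(\varphi)=\frac{\|\varphi\|^2}{2g}+e(\varphi+\delta\eta). \tag{3}$$

Exchanging the minimizations over $u$ and $\varphi$ shows that the minimizers of $S$ are the functions $gW*u^2$, with $u$ a positive minimizer of $\mathcal E$.

**Theorem 1 (phase diagram).** *Fix $g>0$ and $\delta$, and suppose $1-(T/T_c)^3\to\nu$. If $\mathcal E_{\nu g,\delta}$ has finitely many positive minimizers $u_k$, then the distance from $z$ to the set $\{\nu\int\eta u_k^2\}$ tends to zero in probability.*

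This is the attractive counterpart of the picture in Ref. [11]. Our main result concerns the points at which the minimizer splits. We assume that the splitting is an ordinary pitchfork.

**Assumption (P).** At some $g_0$, the function $S_{g_0,0}$ has a unique minimizer $\varphi_*$. There is an odd function $q$, with $\int|q|(1+|x|)^{1/2}<\infty$, such that the Hessian at $\varphi_*$ is positive definite on $\{\int q\varphi=0\}$. Let $\sigma(y,g,\delta)$ be the minimum of $S_{g,\delta}$ near $\varphi_*$ under the constraint $\int q\varphi=y$. At $(0,g_0,0)$ it satisfies

$$\partial_y^2\sigma=0,\qquad g_0\partial_g\partial_y^2\sigma=-A<0,\qquad \partial_y^4\sigma=6B>0,\qquad \partial_y\partial_\delta\sigma=-1 .$$

The last condition fixes the scale of $q$.

All sufficiently deep double wells satisfy (P). Let $J$ be the splitting of the lowest even-odd doublet of $K$, let $u_L,u_R$ be its localized combinations, and let $U=\int u_L^2\,W*(u_L^2-u_R^2)$. By the *deep-well limit* we mean that $J\to0$, $\int|u_Lu_R|\to0$ and $\int\eta u_L^2\to1$, while $U$ and the gap above the doublet stay bounded below. Raising a barrier on a central slab to infinity, with $\eta=\pm1$ outside the slab, is an example.

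**Proposition.** *Let $\delta/J$ be bounded, and let $gU/J$ range over a compact positive interval with $1$ in its interior. For sufficiently deep wells the minimizers are finite in number and (P) holds, with $g_0U/J\to1$, $A/J\to1/2$ and $B/J\to1/4$. At $\delta=0$ there is one minimizer for $g\le g_0$ and a mirror pair for $g>g_0$. The imbalances of the minimizers approach the minimizers $w$ of $-\frac{gU}{2J}w^2-\sqrt{1-w^2}-\frac{2\delta}{J}w$.*

The last function is the Ginzburg-Landau potential of Ref. [1]. Taking $N\to\infty$ first and then deep wells, Theorem 1 gives at zero tilt

$$|z|=\Big(\big[1-(T/T_c)^3\big]^2-(J/gU)^2\Big)_+^{1/2}.$$

The quantum critical point thus extends into a line of continuous transitions. This line bounds a first-order surface at $\delta=0$, across which $z$ changes sign.

To resolve the critical line we need the thermal population more precisely. With $\mu_*=e(\varphi_*)$, define

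$$N_{\rm th}=\sum_{1\le n\le T}\operatorname{Tr}e^{-n(K-\mu_*)/T},\qquad N_0=N-N_{\rm th},\qquad \nu=N_0/N. \tag{4}$$

Then $\nu=1-(T/T_c)^3+o(1)$, in agreement with Theorem 1.

**Theorem 2 (critical law).** *Assume (P) and (2). Let $g$ and $\delta$ depend on $N$ so that*

$$(N_0/T)^{1/2}\,(1-\nu g/g_0)\to a,\qquad (N_0/T)^{3/4}\,\delta\to b,$$

*with $a,b$ real. Then $Y=(N_0/T)^{1/4}z/\nu$ converges in distribution, together with its first two moments, to the law with density*

$$p_{a,b}(Y)\propto\exp\Big(-\frac{Aa}{2}Y^2-\frac B4Y^4+bY\Big). \tag{5}$$

*The susceptibility satisfies*

$$\partial_\delta\langle z\rangle=\nu\,(N_0/T)^{1/2}\big[\operatorname{Var}_{a,b}Y+o(1)\big]. \tag{6}$$

The critical coupling is therefore $g_c=g_0/\nu$, with no adjustable shift. For $T\gg N^{1/5}$ the displacement $g_c-g_0$ exceeds the width $(T/N)^{1/2}$ of the window. A two-mode model holding all $N$ atoms then misses the window, however deep the wells are. If $V-V_0$ is integrable, the heat-kernel expansion gives $N_{\rm th}=\zeta(3)T^3+\zeta(2)\mu_*T^2+O(T\ln T)$ at large $T$. When $T$ is comparable to $T_c$, even the second term moves the line by a finite number of window widths.

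For $b=0$ and $a\to+\infty$, the variance in (6) behaves as $1/(Aa)$. The susceptibility then becomes $\nu/[A(1-g/g_c)]$, with exponent one at every temperature in (2). At the critical point, deep wells give

$$\langle z^2\rangle\simeq\frac{4\,\Gamma(3/4)}{\Gamma(1/4)}\,\nu^2\Big(\frac{T}{N_0J}\Big)^{1/2}.$$

For $N=4500$ and $J/h=40$ Hz as in Ref. [1], and an assumed $T=10$ nK, the root-mean-square imbalance is about $0.2$, whereas $N^{-1/3}\approx0.06$. This comparison is only indicative, because that experiment has short-range interactions and wells of moderate depth.

The theorems describe equilibrium and do not give the lifetime of the hysteretic branch. They also exclude $T\to0$. The bound (9) below on the quantum fluctuations of $z$ reaches the critical scale at $T\sim N^{-1/3}$. We expect the crossover to LMG scaling there, but do not prove it.

## Methods

The proof follows the Gaussian-transform strategy that gives the quartic law in the Curie-Weiss model [13], with a degenerate Laplace method in the spirit of Ref. [14]. Keeping only slow components in imaginary time is the idea of Ref. [15], and we control the error with a sum rule, as in Ref. [16]. The main additional task is to control the thermal cloud to the precision of the critical window. Throughout, $\beta=1/T$, $\Lambda=N/T$ and $\Lambda_0=\nu\Lambda$. For Theorem 1 we take $\mu_*=0$ in (4).

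**Removal of fast fluctuations.** The Feynman-Kac formula represents the Gibbs state by a probability $P$ on $N$ paths of duration $\beta$, closed up to a permutation. If $\bar z$ is the time average of $z$, the partition function obeys

$$\mathcal Z(\delta)/\mathcal Z(0)=\langle e^{\Lambda\delta\bar z}\rangle_{\delta=0}. \tag{7}$$

Let $O=\sum_i o(x_i)$, with $o$ real, bounded and Lipschitz. Let $O_n$ be its Fourier coefficient along the paths at frequency $\omega_n=2\pi nT\ne0$. In terms of the energies $E_j$ and Gibbs weights $p_j$ of $H$,

$$\langle|O_n|^2\rangle=T\sum_{j,k}|O_{jk}|^2\frac{(p_j-p_k)(E_k-E_j)}{(E_k-E_j)^2+\omega_n^2}\le\frac{2T}{\omega_n^2}\Big\langle\sum_i|\nabla o(x_i)|^2\Big\rangle . \tag{8}$$

The inequality is the $f$-sum rule, since every summand is nonnegative. Taking $o=\eta$ and summing over $n\neq0$ gives

$$\langle(z-\bar z)^2\rangle\le C\beta/N. \tag{9}$$

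Put $m(\tau)=N^{-1}\sum_iW(\cdot-x_i(\tau))$, so that $\|m(\tau)\|^2\le W(0)$. The interaction contributes the path weight $\exp(\frac12g\Lambda\sum_n\|m_n\|^2)$. Delete the terms with $|n|>M$ from the exponent. Call their sum $D\ge0$, and call the resulting partition function and probability $\mathcal Z_M$ and $P_M$.

Apply (8) to $\cos k\cdot x$ and $\sin k\cdot x$, and integrate against the Fourier transform of $W$. This gives $\langle D\rangle\le C\beta^2/(M+1)$. Jensen's inequality and the bound $dP_M/dP\ge e^{-D}\ge1-D$ then yield, for every event $E$,

$$0\le\ln\frac{\mathcal Z}{\mathcal Z_M}\le\frac{C\beta^2}{M+1},\qquad P(E)\le P_M(E)+\frac{C\beta^2}{M+1}. \tag{10}$$

By passing to subsequences, we may assume that $\nu$ converges and that one of two cases holds.

- **Case I:** $T\to\infty$. We take $M=0$.
- **Case II:** $T$ has a finite positive limit. We fix $M$ and send it to infinity after $N$.

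In both cases, (10) reduces the proofs to statements about $P_M$ and $\mathcal Z_M$.

**Gaussian representation.** Let $\mathcal H$ be the space of real fields $\varphi(x,\tau)$ containing only the frequencies $|n|\le M$. Its squared norm is the time average of $\|\varphi(\tau)\|^2$. Let $G$ be the standard Gaussian field of $\mathcal H$.

We also use the Banach space $\mathfrak B$ of fields with the same frequencies and norm

$$|\varphi|_{\mathfrak B}=\sup_{x,\tau}|\varphi(x,\tau)|\,(1+|x|)^{-1/2}.$$

Since $W$ is smooth, $G$ is continuous and grows at most logarithmically. It is therefore a Gaussian element of a separable subspace of $\mathfrak B$, and closed balls of $\mathcal H$ are compact in $\mathfrak B$.

Gaussian integration gives

$$\mathcal Z_M(\delta)=\mathbb E\,Z_{\rm id}(\varphi+\delta\eta),\qquad\varphi=(g/\Lambda)^{1/2}G,$$

where $Z_{\rm id}(\varphi)$ is the canonical partition function of the ideal gas with one-body operator $K-\varphi(\tau)$.

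In the joint law of field and paths, the field conditioned on the paths is $gm^{\le M}+(g/\Lambda)^{1/2}G$. Hence, with probability tending to one, $\varphi$ lies in any prescribed $\mathfrak B$-neighbourhood of the $\mathcal H$-ball of radius $g\sqrt{W(0)}$. We therefore need $Z_{\rm id}$ only near a compact set.

**The ideal gas in a field.** We claim that every compact set of real fields has a complex neighbourhood in $\mathfrak B$ with the following property. Uniformly for real $\varphi$ in it,

$$Z_{\rm id}(\varphi)=c_N(1+o(1))\exp\big[\Lambda_0f_N(\varphi)+\Lambda\ell(\varphi)\big]. \tag{11}$$

Here $\ell$ is linear, and $f_N$ is holomorphic and converges uniformly to a bounded function $f$. All three are invariant under parity, and $f=-e$ on static fields.

Let $\mathcal T(\varphi)$ be the propagator of $K-\varphi(\tau)$ over a fixed positive time. By Feynman-Kac and harmonic confinement, it is trace class and holomorphic in $\varphi\in\mathfrak B$. For real $\varphi$ its kernel is positive. By Jentzsch's theorem, its leading eigenvalue $\lambda(\varphi)$ is then positive, simple and strictly dominant. This separation persists uniformly near a compact set.

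*Case II.* Take the time to be $\beta$. Then $Z_{\rm id}$ is the coefficient of $s^N$ in $1/\det(1-s\mathcal T)$. Extracting the leading pole gives $Z_{\rm id}=\lambda^N[\Xi+O(e^{-cN})]$, where $\Xi$ is holomorphic, and positive for real $\varphi$. Thus (11) holds with $\ell=0$ and $f_N=T\ln\lambda+O(1/N)$. On static fields,

$$f_N=-e+O(1/N). \tag{12}$$

*Case I.* The field is static. Put $k(t)=\operatorname{Tr}e^{-t(K-\varphi-e(\varphi))}-1$. Summing over the occupations of the excited levels gives exactly

$$Z_{\rm id}=e^{-\Lambda e(\varphi)}\,\Xi\,\Pr(N_+\le N),\qquad\ln\Xi=\sum_{n\ge1}\frac{k(n\beta)}n .$$

Here $N_+$ is a sum of independent geometric variables, with mean $\sum_nk(n\beta)$ and variance $\sum_nnk(n\beta)$. The spectral separation gives $|k(t)|\le Ce^{-ct}$ for $t\ge1$. Hence the terms $n>T$ contribute $O(1)$ to $\ln\Xi$.

For $t\le1$, let $P_t$ be the loop measure of $K-\mu_*$. Its mass is $\theta(t)=t^{-3}(1+O(t))$. Its one-point density $p_t(x)$ is at most $Ct^{-3/2}$, so $\|p_t\|_2\le Ct^{-9/4}$. Write $X$ and $I$ for the integrals of $\varphi$ and $|\varphi|$ along a loop, and put $d=e(\varphi)-\mu_*$. Then $k(t)+1=\int e^{td+X}dP_t$, and

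$$e^{td+X}=1+td+X+(e^{td}-1-td)+\mathcal R,\qquad|\mathcal R|\le C(tI+I^2)e^I. \tag{13}$$

On bounded sets of $\mathfrak B$ we have $2t^{-3/4}|\varphi|\le V_0/2+C/t$. Comparison with the harmonic trap $V_0/2$ gives $\int\exp(2t^{-3/4}I)\,dP_t\le Ct^{-3}$. Consequently

$$\int I^je^I\,dP_t\le Ct^{3j/4-3}\quad(j=1,2),\qquad\int|\mathcal R|\,dP_t\le Ct^{-3/2}.$$

On bounded sets of $L^2\cap L^\infty$ there is a better estimate. Indeed,

$$\int I\,dP_t\le t\|\varphi\|_2\|p_t\|_2,\qquad\int I^2dP_t\le t^2\|\varphi\|_2^2\|p_t\|_\infty,$$

so that $\int|\mathcal R|\,dP_t\le Ct^{-1/4}$.

Now sum (13) over $t=n\beta\le1$ with weights $1/n$. With $\rho_{\rm th}=\sum_{n\le T}p_{n\beta}$, we obtain

$$\ln\Xi=\text{const}+\beta N_{\rm th}\,d+\beta\!\int\!\varphi\rho_{\rm th}+R_1(d)+R_2(\varphi). \tag{14}$$

Both remainders are holomorphic, and they satisfy

$$|R_1(d)|\le CT|d|^2,\qquad|R_2|\le CT^{3/2},\qquad|R_2|\le CT^{1/4}\ \text{ on bounded sets of }L^2\cap L^\infty. \tag{15}$$

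The same bounds show that $N_+$ has mean $\zeta(3)T^3+O(T^{9/4})$ and variance $O(T^3)$. By (2) and Chebyshev's inequality, $\Pr(N_+\le N)\to1$ uniformly. This proves (11), with

$$\ell(\varphi)=N^{-1}\!\int\varphi\rho_{\rm th},\qquad f_N=-e+(R_1+R_2)/\Lambda_0,$$

because $T^{3/2}/\Lambda_0=O(T^{5/2}/N)\to0$.

**The effective action.** The linear term $\ell$ is removed exactly by the Cameron-Martin shift $\varphi=\psi+\chi$. Here $\chi=gW*\rho_{\rm th}/N$ in Case I and $\chi=0$ in Case II. The bounds on $p_t$ give

$$\|\chi\|_\infty\le CT^{3/2}/N,\qquad\|\chi\|\le CT^{9/4}/N\to0. \tag{16}$$

Put $\tilde g=\nu g$ and $F_N=f_N(\cdot+\chi)$. Parity gives $\ell(\eta)=0$, so

$$\mathcal Z_M(\delta)=c_N'(1+o(1))\,\mathbb E\big[\mathbf 1_{\mathcal N}(\psi)\,e^{\Lambda_0F_N(\psi+\delta\eta)}\big],\qquad\psi=(\tilde g/\Lambda_0)^{1/2}G. \tag{17}$$

The constant $c_N'$ is independent of $\delta$, and $\mathcal N$ is a small neighbourhood of a sufficiently large $\mathcal H$-ball. The corresponding action is

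$$S_N(\psi)=\frac{\|\psi\|^2}{2\tilde g}-F_N(\psi+\delta\eta).$$

By Cauchy's estimates, $F_N\to f$ together with all derivatives on a smaller neighbourhood.

In Case I the limiting action is (3), at coupling $\tilde g$. In Case II, differentiating the norm of the propagated vector gives $\lambda(\varphi)\le\exp[-\int_0^\beta e(\varphi(\tau))d\tau]$. The limiting action is therefore at least the time average of (3), with equality for static fields. If (3) has finitely many minimizers, continuity in $\tau$ shows that these are the only minimizers.

Gaussian measures satisfy a large-deviation principle with the Cameron-Martin norm as rate [17]. Varadhan's lemma, applied to (17), shows that $\psi$ concentrates in $\mathfrak B$ near these minimizers.

**Proof of Theorem 1.** Conditionally on $\psi$, equation (11) gives, for small real $s$,

$$\Lambda_0^{-1}\ln\mathbb E\big[e^{\Lambda_0s\bar z/\nu}\mid\psi\big]=f(\psi+(\delta+s)\eta)-f(\psi+\delta\eta)+o(1).$$

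At the minimizer associated with $u_k$, the $s$-derivative of the right side at zero is $\int\eta u_k^2$. This derivative is continuous in $\psi$, and the second derivative is bounded. Chernoff's inequality therefore concentrates $\bar z/\nu$ near the values $\int\eta u_k^2$. Equations (9) and (10) transfer the conclusion to $z$ under $P$. ∎

**Location of the critical point.** Assume (P). Let $y$ be the time average of $\int q\psi$, which is a continuous linear functional on $\mathfrak B$. Let $u_j$ now denote the eigenfunctions of $K-\varphi_*$, with excitation energies $\varepsilon_j$. Second-order perturbation theory gives

$$D^2f(\varphi_*)[\xi,\xi]=2\sum_{|n|\le M}\sum_{j\ge1}\frac{\varepsilon_j\,|\langle u_j,\xi_nu_0\rangle|^2}{\varepsilon_j^2+\omega_n^2}. \tag{18}$$

The static Hessian of the action is nonnegative, and a nonzero frequency strictly decreases each nonzero term of (18). The full Hessian is therefore positive definite on $\{y=0\}$. It is a multiple of the identity plus a compact operator, so it is also coercive there.

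The analytic implicit function theorem now gives a unique critical point $\psi_N(y)$ of $S_N$ near $\varphi_*$ on each nearby hyperplane of fixed $y$. By uniqueness and time-translation invariance, it is static. Its action $\sigma_N(y,\tilde g,\delta)$ converges to $\sigma$ with all derivatives. Parity gives $\sigma_N(-y,\tilde g,-\delta)=\sigma_N(y,\tilde g,\delta)$.

The key quantitative statement is

$$\partial_y^2\sigma_N(0,g_0,0)=O(T^{3/2}/N)=o(\Lambda_0^{-1/2}). \tag{19}$$

In Case II it follows from (12). In Case I, $\mathcal H$ embeds continuously in $L^2\cap L^\infty$. By (15) and (16), on a complex $\mathcal H$-ball around $\varphi_*$, and at $\tilde g=g_0$, $\delta=0$,

$$S_N=S'+O(T^{3/2}/N),\qquad S'=S_{g_0,0}-\Lambda_0^{-1}R_1\big(e(\cdot)-\mu_*\big).$$

Since $R_1'(0)=0$, the point $\varphi_*$ is critical for $S'$. The Hessians of $S'$ and $S_{g_0,0}$ at $\varphi_*$ differ by a vanishingly small multiple of $De\otimes De$.

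By (P), the Hessian of $S_{g_0,0}$ has a null vector $v$, the tangent to the curve of constrained minimizers. This vector is odd, so $De(\varphi_*)[v]=0$. Thus $v$ is also a null vector for $S'$, and the reduced function of $S'$ has zero second derivative at $y=0$.

The reduced functions of $S_N$ and $S'$ differ by $O(T^{3/2}/N)$ on a complex disc in $y$. Cauchy's estimate gives the first equality in (19). The second holds because $T/\sqrt N\to0$.

Now take the scaling of Theorem 2 and put $y=\Lambda_0^{-1/4}Y$. Taylor's formula, parity and (19) give

$$\Lambda_0\big[\sigma_N(y,\tilde g,\delta)-\sigma_N(0,\tilde g,0)\big]\longrightarrow\frac{Aa}2Y^2+\frac B4Y^4-bY. \tag{20}$$

For small fixed $r$ and large $N$, the left side is at least $BY^4/8-C(1+Y^2)$ throughout $|y|\le r$.

**Proof of Theorem 2.** By concentration, we may restrict (17) to $|y|\le r$ and $|\psi-\psi_N(y)|_{\mathfrak B}\le r$. Let $G_\perp$ be the standard Gaussian field of the hyperplane $\{y=0\}$. Put $\kappa=(\tilde g/\Lambda_0)^{1/2}$ and $\phi_y=\psi_N(y)+\delta\eta$.

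On each hyperplane, shift the Gaussian to $\psi_N(y)$ and use the stationarity of that point. This gives

$$\mathcal Z_M(\delta)=c_N''(1+o(1))\int_{-r}^re^{-\Lambda_0\sigma_N(y,\tilde g,\delta)}\,I_N(y)\,dy,$$

where $c_N''$ is independent of $\delta$ and

$$I_N(y)=\mathbb E\Big[\mathbf 1_{\kappa|G_\perp|_{\mathfrak B}\le r}\exp\Lambda_0\big\{F_N(\phi_y+\kappa G_\perp)-F_N(\phi_y)-\kappa\,DF_N(\phi_y)G_\perp\big\}\Big].$$

Let $Q=g_0D^2f(\varphi_*)[G_\perp,G_\perp]$. As $N\to\infty$ and $y\to0$, the exponent tends to $Q/2$. Uniformly for $|y|\le r$, it is at most

$$Q/2+(Cr+o(1))\,|G_\perp|_{\mathfrak B}^2 .$$

By (18), $Q$ is a nonnegative Gaussian quadratic form with finite mean. Coercivity on the hyperplane says that its largest eigenvalue is below one. Hence $\mathbb Ee^{pQ/2}<\infty$ for some $p>1$. Fernique's theorem [17] states that $\mathbb Ee^{c|G_\perp|_{\mathfrak B}^2}<\infty$ for some $c>0$.

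For small $r$, Hölder's inequality therefore supplies an integrable majorant. It follows that $I_N$ is uniformly bounded and tends to the constant $\mathbb Ee^{Q/2}$ as $N\to\infty$ and $y\to0$.

Dominated convergence, using (20) and its lower bound, now gives

$$\frac{\mathcal Z_M(\delta)}{\mathcal Z_M(0)}\longrightarrow\int e^{bY}p_{a,0}(Y)\,dY ,$$

locally uniformly in $b$. The limit does not depend on $M$, so by (10) it also holds for $\mathcal Z$.

By (7), this ratio is the Laplace transform of $\bar Y=\Lambda_0^{1/4}\bar z/\nu$ at zero tilt. It converges for every real $b$. Therefore $\bar Y$ converges to (5), with all moments, at every tilt in the window.

Equation (9) gives $\langle(Y-\bar Y)^2\rangle\le C\beta^{3/2}N^{-1/2}\to0$, which proves the claim for $Y$. Finally, $\partial_\delta\langle z\rangle=\Lambda\operatorname{Var}\bar z$, which is (6). ∎

**Deep wells.** We prove the Proposition. Write $\varphi=J\psi$, $g=J\gamma$ and $\delta=Jh$, and define

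$$\alpha=\tfrac12\int\psi\,(u_L^2+u_R^2),\qquad s=\tfrac12\int\psi\,(u_L^2-u_R^2).$$

Every minimizer satisfies $\|\varphi\|\le g\sqrt{W(0)}$, so it suffices to take $\psi$ in a fixed large ball. There $\|\psi\|_\infty$ is bounded.

Eliminate the levels above the doublet by a Schur complement. They change the $2\times2$ Hamiltonian by $O(J^2)$, and the off-diagonal element of $J\psi$ is $o(J)$. Up to a constant,

$$S/J=\frac{\|\psi\|^2}{2\gamma}-\alpha-\sqrt{\tfrac14+(s+h)^2}+o(1).$$

The estimate is uniform on a complex neighbourhood, so it also holds for all derivatives.

At fixed $s$ the right side is uniformly convex for deep wells, and it has a unique interior minimizer. The functionals $\alpha$ and $s$ are orthogonal by parity, and $s$ has squared norm $U/2$. Up to a term depending only on $\gamma$, the reduced function is therefore

$$\frac{s^2}{\gamma U}-\sqrt{\tfrac14+(s+h)^2}+o(1), \tag{21}$$

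again with all derivatives. It is analytic and nonconstant, so it has finitely many minimizers.

At $h=0$, the function (21) is even. It is strictly convex in $s^2$, and its slope in $s^2$ strictly decreases with $\gamma$. There is thus exactly one transition in the given range, at $\gamma U\to1$, from one minimizer to a mirror pair.

Expanding (21) with $y=(2+o(1))s$ gives (P), with $A/J\to1/2$ and $B/J\to1/4$. Lastly, insert

$$-\sqrt{\tfrac14+(s+h)^2}=\min_{|w|\le1}\Big[-\tfrac12\sqrt{1-w^2}-(s+h)w\Big]$$

in (21) and minimize over $s$. This gives one half of the stated Ginzburg-Landau potential. The imbalance is minus the $h$-derivative of (21) at the minimizer, so it approaches $w$. ∎
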